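\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}

\title[Distality forces a finite residue field]{Distality in positive characteristic forces a finite residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the fields over which algebraic relations admit distal cell decompositions. They are the fields of characteristic zero and the fields which have a valuation with finite residue field. That such a valuation suffices is a theorem of Bays and Martin, recently made uniform by Tartarotti. We prove the converse: in positive characteristic, the strong Erd\H{o}s--Hajnal property for point-line incidence already produces the valuation. The result is quantitatively sharp. If the smallest residue field of a field $F$ of positive characteristic has $q$ elements and $r\geq 3$, then the largest density at which every matrix of rank at most $r$ over $F$ has a zero or nowhere-zero submatrix is $q^{2-r}$, up to an absolute constant. We obtain the same classification for each higher-arity strong Erd\H{o}s--Hajnal property, and we extend it to the quantifier-free relations of arbitrary valued fields.
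\end{abstract}

\maketitle

\section{Introduction}

A set is \emph{homogeneous} for a relation $E\subseteq X\times Y$ if it is contained in $E$ or disjoint from $E$. We say that $E$ has the \emph{strong Erd\H{o}s--Hajnal property}, with constant $\delta>0$, if for all finite non-empty $A\subseteq X$ and $B\subseteq Y$ there is a homogeneous rectangle $A'\times B'\subseteq A\times B$ with $|A'||B'|\geq\delta|A||B|$. A relation between powers of a field is \emph{algebraic} if it is defined by a Boolean combination of polynomial equations. In characteristic zero, the situation is well understood.

\begin{fact}[Alon, Pach, Pinchasi, Radoi\v{c}i\'c, Sharir \cite{APPRS}]
Semi-algebraic relations have the strong Erd\H{o}s--Hajnal property. Hence so do algebraic relations over any field of characteristic zero.
\end{fact}

Chernikov and Starchenko \cite{CSt} extended this to every relation definable in a distal structure, in the sense of Simon \cite{Si}. Such relations have \emph{distal cell decompositions} (Definition \ref{def:dcd}), and these also yield cutting lemmas and Szemer\'edi--Trotter-type bounds \cite{CGS,CPS}. In positive characteristic, one obstruction and one sufficient condition are known.

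\begin{fact}[Chernikov, Starchenko {\cite[Section 6]{CSt}}]\label{fact:CS}
If $F$ contains arbitrarily large finite subfields, then point-line incidence in $F^2$ does not have the strong Erd\H{o}s--Hajnal property.
\end{fact}

\begin{fact}[Bays, Martin \cite{BM}]\label{fact:BM}
If $F$ has a valuation with finite residue field, then every algebraic relation over $F$ has a distal cell decomposition.
\end{fact}

Tartarotti \cite{Ta} explained Fact \ref{fact:BM} by showing that algebraically closed valued fields are distal relative to the residue field, and deduced incidence bounds whose exponents do not depend on $F$.

There is a gap between these two facts. Bays and Martin construct a field of characteristic $p$ whose \emph{algebraic part} $F\cap\F_p^{\mathrm{alg}}$ is $\F_p$, but all of whose residue fields are infinite \cite[Proposition 4.2]{BM}. Pseudofinite fields of characteristic $p$ with finite algebraic part are further examples. Following Hrushovski \cite[Section 5]{Hr}, one expects large finite subfields to be the only reason for incidence bounds to fail, and Tartarotti remarks that the hypothesis on the valuation can probably be weakened. Moreover, the conclusion of Fact \ref{fact:BM} does not mention a valuation. One might therefore take the valuation to be an artefact of the proof. Our main result is that, as far as distality is concerned, it is exactly what is needed. We allow the trivial valuation throughout.

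\begin{main}[Special case of Theorem \ref{thm:class}]\label{thm:1}
The following are equivalent for any field $F$.
\begin{enumerate}
\item[(a)] $F$ has characteristic zero, or $F$ has a valuation with finite residue field.
\item[(b)] Every binary algebraic relation over $F$ has a distal cell decomposition.
\item[(c)] Every binary algebraic relation over $F$ has the strong Erd\H{o}s--Hajnal property.
\item[(d)] Point-line incidence in $F^2$ has the strong Erd\H{o}s--Hajnal property.
\item[(e)] For some $k\geq 1$, every $(k+1)$-ary algebraic relation over $F$ has the $k$-strong Erd\H{o}s--Hajnal property.
\end{enumerate}
\end{main}

In (e), rectangles are replaced by cylinder intersections (Definition \ref{def:kseh}). Chernikov and Westhead \cite[Theorem 6.6]{CW} show that a theory with this weaker property defines no infinite field of positive characteristic. Their proof finds large finite subfields, using formulas with quantifiers. Theorem \ref{thm:1} shows that for algebraic relations over a field, the whole hierarchy collapses to its first level.

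The combinatorics of $F$ also determines the size of its smallest residue field, up to an absolute constant. Let $q(F)$ be the least size of a finite residue field of a valuation on $F$, with $q(F)=\infty$ if there is none. Let $\rho_r(F)$ be the largest $\delta\geq0$ such that every matrix of rank at most $r$ over $F$ has a submatrix which contains at least a $\delta$-fraction of the entries and is either zero or nowhere zero.

\begin{main}\label{thm:2}
Let $F$ be a field of positive characteristic and let $r\geq 3$. Then
\[\tfrac{1}{100}\,q(F)^{2-r}\ \leq\ \rho_r(F)\ \leq\ q(F)^{2-r},\]
where both bounds are read as $0$ if $q(F)=\infty$.
\end{main}

The upper bound is witnessed by points and hyperplanes in $F^{r-1}$. Thus a field whose only finite subfield is $\F_2$ may contain point-line configurations that expand as well as the plane over an arbitrarily large finite field. We draw two conclusions in Section \ref{sec:consequences}. First, the number of cell types in Tartarotti's decomposition has to grow polynomially with the size of the smallest residue field, even when the algebraic part is fixed. Second, for the fields in the gap described above, point-line incidence has no distal cell decomposition at all, whatever additional structure is used to define the cells.

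Our configurations are sparse, and we make no claim about incidence bounds that are proved without distality. A recent example is the bound $O((mn)^{2/3}+m+n+mn/p)$ for $m$ points and $n$ lines in characteristic $p$, due to Lewko \cite{Le}; see also Miao and Xie \cite{MX}. That bound gives no power saving when $p$ is fixed.

\medskip

We now describe the methods. A place of $F$ maps incidences to incidences, but a configuration over the residue field does not usually lift to $F$. So the configurations must be built inside $F$. We take the points in $U\times UV$ and the lines with coefficients in $V\times UV$, where $U$ and $V$ are finite additive subgroups of $F$ and $UV$ is the group generated by their products. The singular values of this incidence graph are governed by the ranks of the pairings $(x,a)\mapsto\chi(xa)$, for characters $\chi$ of $UV$. This computation is familiar for finite fields \cite{Vi}, and for Heisenberg groups over rings from work of Ershov and Jaikin-Zapirain \cite{EJ} and of Kaufman and Oppenheim \cite{KO}.

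The new step is to choose $U$ and $V$ so that any pairing of small rank produces a valuation with small residue field. This uses compactness of the space of valuations, together with the classical valuative criterion for reductions in the sense of Northcott and Rees \cite{NR}. No assumption on the transcendence degree is needed. For higher arity, we substitute point-line incidence into itself and use Cauchy--Schwarz in the manner of Babai, Nisan and Szegedy \cite{BNS}. The lower bound in Theorem \ref{thm:2} is proved without model theory. It rests on Egerv\'ary's scaling for the assignment problem \cite{Eg}, carried out in the value group.

\subsection{Overview}
Section \ref{sec:background} contains the definitions and the results that we quote. In Section \ref{sec:expanders}, we construct the expanding configurations and their higher-arity versions. Section \ref{sec:lower} finds large homogeneous submatrices over a field with a finite residue field, and completes the proof of Theorem \ref{thm:2}. In Section \ref{sec:class}, we prove the classification for valued fields, of which Theorem \ref{thm:1} is the trivially valued case, and we give some consequences.

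\section{Background}\label{sec:background}

\subsection{Notation and valued fields}

We write $\E$ for the average over a finite set, and $\|f\|=(\E|f|^2)^{1/2}$. The \emph{density} of a subset of a finite set is its relative size. A \emph{character} of a finite abelian group is a homomorphism into $\mathbb C^\times$.

Valuations are written additively and may have any rank. The valuation ring of $v$ is $\OO_v$, and its maximal ideal is $\mm_v$. A subset of a field $F$ is a valuation ring of $F$ precisely when it is a subring which contains $x$ or $x^{-1}$ for each $x\in F^\times$. Each instance of these conditions involves finitely many elements. So the valuation rings of $F$ form a closed, hence compact, subset of $\{0,1\}^F$.

\begin{fact}[Chevalley, see {\cite[Theorem 3.1.1]{EP}}]\label{fact:chev}
If $R$ is a subring of a field $F$ and $I$ is a proper ideal of $R$, then there is a valuation $v$ on $F$ with $R\subseteq\OO_v$ and $I\subseteq\mm_v$.
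\end{fact}

As in \cite{Ta}, a relation between powers of a valued field $(F,v)$ is \emph{valuative} if it is defined by a Boolean combination of conditions $v(f)<v(g)$, with $f$ and $g$ polynomials over $F$. For the trivial valuation, these are exactly the algebraic relations. The arity of a relation refers to the number of blocks of variables. Each block may have any finite length.

\subsection{Distal cell decompositions}

For $E\subseteq X\times Y$ and $b\in Y$, let $E_b=\{a\in X:(a,b)\in E\}$. We say that $b$ \emph{crosses} a set $\Delta\subseteq X$ if $\Delta$ meets both $E_b$ and its complement.

\begin{definition}[\cite{CGS}, in the form used in \cite{BM}]\label{def:dcd}
A \emph{distal cell decomposition} (DCD) for $E\subseteq X\times Y$, with $\ell$ \emph{cell types} and $s$ \emph{parameters}, consists of relations $\Delta^1,\dots,\Delta^\ell\subseteq X\times Y^s$ with the following property. For each finite $B\subseteq Y$ with $|B|\geq2$, the set $X$ is covered by those \emph{cells} $\Delta^i_c$, with $c\in B^s$, which are crossed by no element of $B$.
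\end{definition}

The $\Delta^i$ need not be definable in any structure. A DCD for $E$ restricts to a DCD for $E\cap(X'\times Y')$, for any $X'\subseteq X$ and $Y'\subseteq Y$.

\begin{fact}\label{fact:dcd}
Let $(F,v)$ be a valued field. Every binary valuative relation over $F$ has a DCD, provided that the residue field is
\begin{enumerate}
\item[(i)] finite, or
\item[(ii)] of characteristic zero.
\end{enumerate}
\end{fact}

Part (i) is \cite[Theorem 5.6 and Remark 3.4]{BM}. Part (ii) is also known, see \cite{ACGZ}. Indeed, $(F,v)$ embeds into $R(\sqrt{-1})$ for a sufficiently saturated real closed field $R$ with a non-trivial convex valuation. The valued field $R$ is weakly o-minimal and hence distal, so all its definable relations have DCDs by \cite[Theorem 21]{CSi}.

The next lemma is a standard sampling argument. We include it to record the constant.

\begin{lemma}\label{lem:dcd-seh}
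If $E$ has a DCD with $\ell$ cell types and $s$ parameters, then $E$ has the strong Erd\H{o}s--Hajnal property with a constant $\delta$ such that $1/\delta=O_s\big(\ell(\log 2\ell)^s\big)$.
\end{lemma}
\begin{proof}
Let $A\subseteq X$ and $B\subseteq Y$ be finite. The case $|B|=1$ is trivial, so fix two distinct elements of $B$. Choose $m=O_s(\log2\ell)$ with $\ell(m+2)^s2^{s-m}<1$. Form a list from the two fixed elements and $m$ independent uniformly random elements of $B$.

Fix $i\leq\ell$ and $s$ positions in the list, and condition on the tuple $c$ in these positions. If more than half of $B$ crosses $\Delta^i_c$, then the probability that no element of the list crosses it is at most $2^{s-m}$. By the union bound, there is a list for which every such uncrossed cell is crossed by at most half of $B$.

The uncrossed cells cover $X$, so one of them, say $\Delta$, contains at least $|A|/(\ell(m+2)^s)$ elements of $A$. Either $\Delta\subseteq E_b$ for at least a quarter of the $b\in B$, or $\Delta\cap E_b=\emptyset$ for at least a quarter of them.
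\end{proof}

\begin{definition}[see \cite{CW}]\label{def:kseh}
A \emph{cylinder intersection} in $A_1\times\dots\times A_k$ is a set $C_1\cap\dots\cap C_k$, where membership in $C_i$ does not depend on the $i$-th coordinate. A relation $E\subseteq X_1\times\dots\times X_{k+1}$ has the \emph{$k$-strong Erd\H{o}s--Hajnal property} if there is $\delta>0$ such that, for all finite non-empty $A_i\subseteq X_i$, some cylinder intersection of density at least $\delta$ in $A_1\times\dots\times A_{k+1}$ is homogeneous for $E$.
\end{definition}

For $k=1$, this is the strong Erd\H{o}s--Hajnal property.

\section{Expansion in fields without small residue fields}\label{sec:expanders}

Throughout this section, $F$ is a field of characteristic $p>0$ and $Q$ is an integer with $2\leq Q\leq q(F)$. So every residue field of $F$ has at least $Q$ elements.

\subsection{Finite additive subgroups}

By a \emph{subgroup} of $F$ we mean an additive subgroup. Every finite subset of $F$ generates a finite subgroup. For finite subgroups $U$ and $V$, let $UV$ be the subgroup generated by all products of an element of $U$ with an element of $V$. For a non-zero finite subgroup $U$ and a valuation $v$ on $F$, put
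\[v(U)=\min_{u\in U}v(u),\qquad U^v=\{u\in U:v(u)>v(U)\},\qquad i_v(U)=[U:U^v].\]
Thus $i_v(U)$ is the size of the image of $U$ in the residue field, after $U$ has been divided by an element of least value. Our first aim is a single subgroup which witnesses that all residue fields are large.

\begin{lemma}\label{lem:U}
There is a non-zero finite subgroup $U\subseteq F$ such that $i_v(U)\geq Q$ for every valuation $v$ on $F$.
\end{lemma}
\begin{proof}
Fix $v$. Choose $Q$ elements of $\OO_v$ with distinct residues, one of them equal to $1$. The subgroup $V$ that they generate satisfies $v(V)=0$ and $i_v(V)\geq Q$.

For fixed $V$, the number $i_w(V)$ depends only on which of the finitely many ratios of non-zero elements of $V$ lie in $\OO_w$. So the condition $i_w(V)\geq Q$ defines an open set of valuation rings. By compactness, there are $V_1,\dots,V_t$ such that each valuation $v$ satisfies $i_v(V_j)\geq Q$ for some $j$.

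We claim that $U=V_1\cdots V_t$ works. It suffices to show that $i_v(VV')\geq i_v(V)$ for all non-zero finite subgroups $V$ and $V'$. By the ultrametric inequality, $v(VV')=v(V)+v(V')$. Hence multiplication by an element of $V'$ of least value induces an injection $V/V^v\to VV'/(VV')^v$.
\end{proof}

We fix such a subgroup $U$ for the rest of the section. Put $U_0=\F_p$ and $U_{n+1}=UU_n$. Note that $|U_n|\geq|U|\geq Q$ for $n\geq1$.

\begin{lemma}\label{lem:reduction}
There is $n_0\geq1$ such that $U'U_n=U_{n+1}$ for every $n\geq n_0$ and every subgroup $U'\subseteq U$ of index less than $Q$.
\end{lemma}
\begin{proof}
Fix such a subgroup $U'$ and a non-zero $u\in U$. Since $1\in u^{-1}U$, the groups $u^{-m}U_m$ increase with $m$. Their union is the ring $R=\F_p[u^{-1}U]$. The ideal $I$ of $R$ generated by $u^{-1}U'$ is the increasing union of the groups $u^{-m-1}U'U_m$.

Suppose that $I$ is proper, and let $v$ be given by Fact \ref{fact:chev}. From $u^{-1}U\subseteq\OO_v$ we get $v(U)=v(u)$. From $u^{-1}U'\subseteq\mm_v$ we then get $U'\subseteq U^v$. So $i_v(U)\leq[U:U']<Q$, contrary to the choice of $U$. Therefore $1\in I$, which means that
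\[u^{m+1}\in U'U_m\quad\text{for all large }m.\]
This is trivially true for $u=0$ as well. There are finitely many pairs $(u,U')$, so we may fix one $m\geq1$ which works for all of them.

Let $n_0=m|U|$ and $n\geq n_0$. In any product of $n+1$ elements of $U$, some element occurs at least $m+1$ times. So the product lies in $U'U_mU_{n-m}=U'U_n$. These products generate $U_{n+1}$.
\end{proof}

\begin{prop}\label{prop:rank}
Let $m\geq1$ and $n\geq n_0$, and let $\chi$ be a non-trivial character of $U_{m+n}$. Then the subgroup
\[Z=\{x\in U_m:\ \chi(xa)=1\text{ for all }a\in U_n\}\]
has index at least $Q$ in $U_m$.
\end{prop}
\begin{proof}
The group $U_{m+n}$ is the sum of the groups $wU_{n+1}$, where $w$ ranges over the products of $m-1$ elements of $U$. Choose $w$ such that $\chi$ is non-trivial on $wU_{n+1}$, and let $U'=\{u\in U:wu\in Z\}$. Then $\chi$ is trivial on $wU'U_n$, so $U'U_n\neq U_{n+1}$. By Lemma \ref{lem:reduction}, $[U:U']\geq Q$. Finally, multiplication by $w$ embeds $U/U'$ into $U_m/Z$.
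\end{proof}

\subsection{Points and hyperplanes}

Let $d,m\geq1$ and $n\geq n_0$. Put $W=U_{m+n}$ and
\[P=(U_m)^d\times W,\qquad L=(U_n)^d\times W,\]
where the exponent $d$ denotes a Cartesian power. We regard $\pi=(x,y)\in P$ as a point of $F^{d+1}$, and $\lambda=(a,b)\in L$ as the hyperplane $y=a\cdot x+b$. Define
\[K(\pi,\lambda)=\begin{cases}|W|-1&\text{if }y=a\cdot x+b,\\-1&\text{otherwise.}\end{cases}\]

\begin{prop}\label{prop:spectral}
For all $f:P\to\mathbb R$ and $g:L\to\mathbb R$, we have
\[\big|\E_{\pi,\lambda}\,f(\pi)g(\lambda)K(\pi,\lambda)\big|\leq Q^{-d/2}\|f\|\|g\|.\]
Equivalently, $\E_\lambda\big(\E_\pi f(\pi)K(\pi,\lambda)\big)^2\leq Q^{-d}\|f\|^2$ for all $f$.
\end{prop}
\begin{proof}
Since $a\cdot x+b-y\in W$, we have $K(\pi,\lambda)=\sum_{\chi\neq1}\chi(a\cdot x+b-y)$, where $\chi$ ranges over the characters of $W$. Put
\[f_\chi(x)=\E_y\,f(x,y)\overline{\chi(y)},\qquad g_\chi(a)=\E_b\,g(a,b)\chi(b).\]
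The average that we wish to bound is then
\begin{equation}\label{eq:fourier}
\sum_{\chi\neq1}\E_x\Big(f_\chi(x)\,\E_a\,g_\chi(a)\chi(a\cdot x)\Big).
\end{equation}
Fix $\chi\neq1$. Sending $x$ to the character $a\mapsto\chi(a\cdot x)$ is a homomorphism from $(U_m)^d$ to the dual group of $(U_n)^d$. Its kernel is $Z^d$, with $Z$ as in Proposition \ref{prop:rank}. So its image $S$ has at least $Q^d$ elements. By Bessel's inequality,
\[\E_x\big|\E_a\,g_\chi(a)\chi(a\cdot x)\big|^2=\frac1{|S|}\sum_{\psi\in S}\big|\E_a\,g_\chi(a)\psi(a)\big|^2\leq Q^{-d}\|g_\chi\|^2.\]
Hence \eqref{eq:fourier} has absolute value at most $Q^{-d/2}\sum_\chi\|f_\chi\|\|g_\chi\|$. We conclude by Cauchy--Schwarz, since $\sum_\chi\|f_\chi\|^2=\|f\|^2$ and $\sum_\chi\|g_\chi\|^2=\|g\|^2$.
\end{proof}

\begin{corollary}\label{cor:upper}
For each $d\geq1$, there are a finite set $P$ of points and a finite set $L$ of hyperplanes in $F^{d+1}$, with $|P|=|L|$, such that every rectangle in $P\times L$ which is homogeneous for incidence has density at most $Q^{-d}$. In particular, $\rho_{d+2}(F)\leq Q^{-d}$.
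\end{corollary}
\begin{proof}
Take $m=n=n_0$ above. Let $A\times B$ be homogeneous, of density $\delta$. On this rectangle $K$ is constant, with absolute value at least $1$. Applying Proposition \ref{prop:spectral} to the indicator functions of $A$ and $B$ gives $\delta\leq Q^{-d/2}\delta^{1/2}$, as required. For the last statement, note that the $P\times L$ matrix with entries
\[y-a\cdot x-b=(x,y,1)\cdot(-a,1,-b)\]
has rank at most $d+2$.
\end{proof}

\subsection{Higher arity}

We define integer polynomials $G_k$ in $k$ blocks of variables. Let $G_1(z_1)=z_1$, where $z_1$ is a single variable. Given $G_k(z_1,\dots,z_k)$, let $z_i'$ be a disjoint copy of the block $z_i$, and put
\[G_{k+1}\big((z_1,z_1'),\dots,(z_k,z_k'),(x,y)\big)=y-x\,G_k(z_1,\dots,z_k)-G_k(z_1',\dots,z_k').\]
Thus $G_2=0$ is point-line incidence. In the relation $G_{k+1}=0$, the last block is a point, and the first $k$ blocks jointly determine a line.

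\begin{definition}
A map $g:A_1\times\dots\times A_k\to W$ between finite non-empty sets is \emph{$\epsilon$-uniform} if all its fibers have the same size and
\[\big|\E[\Phi\mid g=w]-\E\,\Phi\big|\leq\epsilon\]
for every $w\in W$ and every indicator function $\Phi$ of a cylinder intersection.
\end{definition}

Put $\epsilon_1=0$ and $\epsilon_{k+1}=(8\epsilon_k+1/Q)^{1/2}$. For fixed $k$, we have $\epsilon_k\to0$ as $Q\to\infty$.

\begin{prop}\label{prop:arity}
For all $k\geq1$ and $n\geq n_0+k-1$, there are finite non-empty sets $A_1,\dots,A_k$ of tuples from $F$ such that $G_k$ restricts to an $\epsilon_k$-uniform map $A_1\times\dots\times A_k\to U_n$.
\end{prop}
\begin{proof}
For $k=1$, take $A_1=U_n$. The only cylinder intersections are $\emptyset$ and $A_1$, so the identity map is $0$-uniform.

Assume the statement for $k$, and let $n\geq n_0+k$. Then $G_k$ has $\epsilon_k$-uniform restrictions $g:\prod_iA_i\to U_{n-1}$ and $g':\prod_iA_i'\to U_n$. Put
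\[\Omega=\prod_{i\leq k}(A_i\times A_i'),\qquad P=U_1\times U_n,\qquad L=U_{n-1}\times U_n,\]
and let $\Lambda=(g,g'):\Omega\to L$. If we fix all the primed coordinates, or all the unprimed ones, then a cylinder intersection in $\Omega$ becomes a cylinder intersection in the remaining coordinates. So we may remove the conditioning on $g$ and then the conditioning on $g'$, each at a cost of $\epsilon_k$. Hence $\Lambda$ is $2\epsilon_k$-uniform.

We show that $G_{k+1}:\Omega\times P\to U_n$ is $\epsilon_{k+1}$-uniform. Translations of the variable $y$ permute its fibers transitively and preserve the class of cylinder intersections. So the fibers have the same size, and it suffices to consider the fiber over $0$.

Let $K$ be the kernel of Proposition \ref{prop:spectral} for these sets $P$ and $L$, with $d=1$. For the indicator function $\Phi$ of a cylinder intersection in $\Omega\times P$, we must bound
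\[D=\E[\Phi\mid G_{k+1}=0]-\E\,\Phi=\E_{\omega,\pi}\,\Phi(\omega,\pi)K(\pi,\Lambda(\omega)).\]
Write $\Phi(\omega,\pi)=\Psi(\omega)\Phi_\pi(\omega)$, where $\Psi$ takes values in $\{0,1\}$ and each $\Phi_\pi$ is the indicator function of a cylinder intersection in $\Omega$. By Cauchy--Schwarz,
\begin{align*}
D^2&\leq\E_\omega\Big(\E_\pi\,\Phi_\pi(\omega)K(\pi,\Lambda(\omega))\Big)^2\\
&=\E_{\lambda,\pi,\pi'}\,K(\pi,\lambda)K(\pi',\lambda)\,\E[\Phi_\pi\Phi_{\pi'}\mid\Lambda=\lambda].
\end{align*}
The product $\Phi_\pi\Phi_{\pi'}$ is again the indicator function of a cylinder intersection. Also, $\E_\pi|K(\pi,\lambda)|\leq2$ for every $\lambda$. So removing the conditioning on $\Lambda$ changes the last expression by at most $4\cdot2\epsilon_k$. Therefore
\[D^2\leq8\epsilon_k+\E_\omega\,\E_\lambda\Big(\E_\pi\,\Phi_\pi(\omega)K(\pi,\lambda)\Big)^2\leq8\epsilon_k+1/Q.\]
In the last step we applied Proposition \ref{prop:spectral}, for each $\omega$, to the function $\pi\mapsto\Phi_\pi(\omega)$.
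\end{proof}

\begin{corollary}\label{cor:arity}
If $q(F)=\infty$, then for each $k\geq1$ the relation $G_{k+1}=0$ over $F$ does not have the $k$-strong Erd\H{o}s--Hajnal property.
\end{corollary}
\begin{proof}
Take $A_1,\dots,A_{k+1}$ from Proposition \ref{prop:arity}. A cylinder intersection which is disjoint from the relation has density at most $\epsilon_{k+1}$. One which is contained in the relation has density at most $1/|U_n|\leq1/Q$. Both bounds tend to $0$, since $Q$ may be taken arbitrarily large.
\end{proof}

\section{Homogeneous submatrices for fields with finite residue field}\label{sec:lower}

We prove the lower bound in Theorem \ref{thm:2} by passing to the residue field. An entry with non-zero residue is non-zero, but a matrix may have very few such entries. We therefore first scale its rows and columns.

\begin{lemma}\label{lem:scaling}
Let $T$ be a square matrix over a valued field $(F,v)$, with no zero on the diagonal. After permuting the columns, and multiplying rows and columns by non-zero scalars, we may arrange that all entries of $T$ lie in $\OO_v$ and all diagonal entries equal $1$.
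\end{lemma}
\begin{proof}
Permute the columns so that $\sum_iv(T_{ii})$ is as small as possible. This sum is finite, so we may divide each row by its diagonal entry. Now $T_{ii}=1$ for all $i$, and $\sum_iv(T_{i\sigma(i)})\geq0$ for every permutation $\sigma$.

Give the directed edge $i\to j$ the weight $v(T_{ij})$. Taking $\sigma$ to be a cycle shows that every directed cycle has non-negative weight. Let $\gamma_j$ be the least weight of a path without repeated vertices which ends at $j$. We allow the path of length zero, so $\gamma_j\leq0$. Deleting cycles from a walk does not increase its weight, and hence $\gamma_j\leq\gamma_i+v(T_{ij})$ for all $i$ and $j$. Choose $t_j\in F$ with $v(t_j)=\gamma_j$. The matrix with entries $t_iT_{ij}t_j^{-1}$ is as required.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $r\geq2$, and let $T$ be a square matrix over $\F_q$ of rank at most $r$, with no zero on the diagonal. Then $T$ has a nowhere-zero submatrix of density at least $q^{2-r}/(8e)$.
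\end{lemma}
\begin{proof}
We use induction on $r$. Write $T_{ij}=x_i\cdot y_j$, with non-zero vectors $x_i,y_j\in\F_q^r$.

\underline{Case 1:} At least a quarter of the entries are non-zero.

Each hyperplane in $\F_q^r$ contains $h=1+q+\dots+q^{r-2}$ one-dimensional subspaces, and $h+1\leq2q^{r-2}$. Select each one-dimensional subspace of $\F_q^r$ independently with probability $1/(h+1)$. Let $A$ be the set of $i$ such that $\F_qx_i$ is selected. Let $B$ be the set of $j$ such that $y_j^\perp$ contains no selected subspace. Then $T$ is nowhere zero on $A\times B$. Each non-zero entry lies in $A\times B$ with probability
\[\frac1{h+1}\Big(1-\frac1{h+1}\Big)^h\geq\frac1{e(h+1)}\geq\frac{q^{2-r}}{2e}.\]
So the expected density of $A\times B$ is at least $q^{2-r}/(8e)$.

\underline{Case 2:} Fewer than a quarter of the entries are non-zero.

Then some column $j$ vanishes on a set $I$ of more than three quarters of the rows. The vectors $x_i$ with $i\in I$ lie in $y_j^\perp$. So the $I\times I$ submatrix has rank at most $r-1$. It has no zero on the diagonal, and its density exceeds $9/16>1/q$. If $r>2$, we conclude by the inductive hypothesis. If $r=2$, this submatrix has rank one and no zero row or column, so it is itself nowhere zero.
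\end{proof}

\begin{prop}\label{prop:lower}
Let $F$ be a field of any characteristic which has a valuation with residue field $\F_q$. Then $\rho_r(F)\geq q^{2-r}/(32e)$ for all $r\geq2$.
\end{prop}
\begin{proof}
Let $T$ be a matrix of rank at most $r$. Repeating all rows equally often, and all columns equally often, changes neither the rank nor the largest density of a zero or nowhere-zero submatrix. So we may assume that $T$ is an $N\times N$ matrix.

Choose a maximal set of non-zero entries, no two of which share a row or a column. Let $N'$ be its size. The rows and columns that it does not use form a zero submatrix. If $N'\leq N/2$, this submatrix has density at least $1/4$, and we are done.

Otherwise, the rows and columns that it uses form a square submatrix of density more than $1/4$. After reordering, this has no zero on the diagonal. Apply Lemma \ref{lem:scaling} to it, and reduce the result modulo $\mm_v$. The reduced matrix has all diagonal entries equal to $1$. It has rank at most $r$, since its minors of size $r+1$ vanish. Lemma \ref{lem:finite} gives a nowhere-zero submatrix of it, and the corresponding submatrix of $T$ is nowhere zero, of density at least $q^{2-r}/(32e)$.
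\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
The lower bound follows from Proposition \ref{prop:lower}, since $32e<100$. For the upper bound, apply Corollary \ref{cor:upper} with $d=r-2$. Take $Q=q(F)$ if this is finite, and let $Q$ tend to infinity otherwise.
\end{proof}

\begin{remark}
The upper bound needs positive characteristic. Indeed, $q(\mathbb C)=\infty$, whereas $\rho_r(\mathbb C)>0$ by \cite{APPRS}.
\end{remark}

\section{The classification}\label{sec:class}

\subsection{Valued fields}

Theorem \ref{thm:1} is the case of the following result in which $v$ is trivial. In that case the residue field is $F$ itself, and the relation in (d) is incidence between points and non-vertical lines. Including the vertical lines makes no difference: the resulting relation is algebraic, and it has the relation in (d) as a restriction.

\begin{theorem}\label{thm:class}
Let $(F,v)$ be a valued field with residue field $\mathbf k$. The following are equivalent.
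\begin{enumerate}
\item[(a)] $\mathbf k$ has characteristic zero, or $\mathbf k$ has a valuation with finite residue field.
\item[(b)] Every binary valuative relation has a DCD.
\item[(c)] Every binary valuative relation has the strong Erd\H{o}s--Hajnal property.
\item[(d)] The relation $v(y-ax-b)>0$ between $(x,y)\in F^2$ and $(a,b)\in F^2$ has the strong Erd\H{o}s--Hajnal property.
\item[(e)] For some $k\geq1$, every $(k+1)$-ary valuative relation has the $k$-strong Erd\H{o}s--Hajnal property.
\end{enumerate}
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). If $\mathbf k$ has characteristic zero, this is Fact \ref{fact:dcd} (ii). Otherwise, compose $v$ with a valuation on $\mathbf k$ which has finite residue field. This gives a valuation $w$ on $F$ with finite residue field and with $\mm_v\subseteq\mm_w$. If $a\in F\setminus\mm_v$ and $b\in\mm_v$, then $b/a\in\mm_v$, so $w(a)<w(b)$. Hence the conditions
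\[w(a)\leq w(z)<w(b)\qquad(a\in F\setminus\mm_v,\ b\in\mm_v)\]
on $z$ are finitely satisfiable in $F$: take for $z$ an element of largest value among the finitely many $a$ that occur. Let $z$ satisfy all of them in an elementary extension $(F',w)$ of $(F,w)$. The residue field of $(F',w)$ is still finite. For all $f,g\in F$, we have
\[v(f)<v(g)\iff w(zf)<w(g).\]
So every valuative relation of $(F,v)$ is the restriction of a valuative relation of $(F',w)$, and Fact \ref{fact:dcd} (i) applies.

(b)$\Rightarrow$(c) is Lemma \ref{lem:dcd-seh}, and (c) clearly implies both (d) and (e).

Finally, suppose that (a) fails. Then $\mathbf k$ has positive characteristic and $q(\mathbf k)=\infty$. Choose a set of representatives for $\mathbf k$ in $\OO_v$. The polynomial $G_{k+1}$ has integer coefficients. So on tuples of representatives, the valuative relation $v(G_{k+1})>0$ is a copy of the relation $G_{k+1}=0$ over $\mathbf k$. By Corollary \ref{cor:arity}, it does not have the $k$-strong Erd\H{o}s--Hajnal property. Thus (e) fails, and the case $k=1$ shows that (d) fails.
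\end{proof}

\subsection{Consequences for point-line incidence}\label{sec:consequences}

For a valued field with residue field $\F_q$, Tartarotti \cite[Section 4.2]{Ta} constructs a DCD for point-line incidence with at most seven parameters, and with a number of cell types that is polynomial in $q$. Some dependence on $q$ is clearly needed when $\F_q\subseteq F$. In fact, a polynomial dependence on $q(F)$ is needed for every field of positive characteristic.

\begin{corollary}\label{cor:cells}
Let $F$ have positive characteristic. If point-line incidence in $F^2$ has a DCD with $\ell$ cell types and $s$ parameters, then $F$ has a valuation whose residue field has $O_s\big(\ell(\log2\ell)^s\big)$ elements.
\end{corollary}
\begin{proof}
Let $\delta$ be given by Lemma \ref{lem:dcd-seh}. By Corollary \ref{cor:upper} with $d=1$, every integer $Q$ with $2\leq Q\leq q(F)$ is at most $1/\delta$.
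\end{proof}

\begin{corollary}\label{cor:examples}
Point-line incidence has neither a DCD nor the strong Erd\H{o}s--Hajnal property over the following fields:
\begin{enumerate}
\item[(i)] the algebraic extension of $\F_p(t)$ with algebraic part $\F_p$ constructed in \cite[Proposition 4.2]{BM};
\item[(ii)] any pseudo-algebraically closed field of positive characteristic, and in particular any pseudofinite field of positive characteristic.
\end{enumerate}
Hence, over these fields, the incidence graph is not an induced subgraph of any bipartite graph definable in a distal structure.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:1}, it suffices to see that these fields have no finite residue field. In (i), this is the content of the cited proposition. A field as in (ii) is infinite, and its henselization with respect to any non-trivial valuation is separably closed, by a theorem of Frey and Prestel \cite[Corollary 11.5.5]{FJ}. So all its residue fields are infinite. The last statement holds because relations definable in distal structures have DCDs, and DCDs pass to restrictions.
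\end{proof}

Each configuration over the field in (i) lies in a finite extension of $\F_p(t)$. So among global function fields with constant field $\F_p$, the strong Erd\H{o}s--Hajnal constant of point-line incidence takes arbitrarily small values.

We end with a finitary consequence. It applies in particular to $\F_{p^N}$ with $N$ prime, whose only proper subfield is $\F_p$.

\begin{corollary}
For every prime $p$ and every $\delta>0$, there is $n$ such that the following holds for all $N\geq n$. There are non-empty sets $P$ of points and $L$ of lines in $\F_{p^N}^2$, each of size at most $n$, such that every homogeneous rectangle in $P\times L$ has density less than $\delta$.
\end{corollary}
\begin{proof}
Otherwise, for each $n$ there is $N_n\geq n$ such that $\F_{p^{N_n}}$ has no such configuration of size at most $n$. The existence of such a configuration of a given size is expressed by a first-order sentence. So a non-principal ultraproduct of these fields has no such configuration of any size. It is a pseudofinite field of characteristic $p$, which contradicts Corollary \ref{cor:examples} (ii).
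\end{proof}

For small $\delta$, the corresponding statement about $\F_p$ with $p$ large is false, since a configuration of bounded size over a large prime field can also be realized over $\mathbb C$.

\end{document}
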